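# Collapse and Orientational Ordering of Polymers on a Fluctuating Surface: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory, taken to second order in the surface fluctuations, predicts a continuous nematic transition for ideal wormlike chains embedded in a fluctuating surface. I treat the fluctuation-induced interaction to all orders and without assuming a uniform density. For long ideal chains the transition is absent, since their free energy is that of free chains at every density. Ideal chains of finite length cannot order except at a density jump. An orientation-independent repulsion restores the transition. In the limit of long, stiff, repelling chains I derive the exact free energy and the critical line. For strong repulsion the transition is of second order and re-entrant. It requires the product of the coupling constant and the mean square slope of the surface to exceed 128, and this threshold is sharp.

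## 1 Introduction

A polymer bound tightly to a membrane or a liquid interface suppresses the thermal undulations beneath it. Two nearby segments suppress partly the same undulations and therefore attract, with a force that depends on their orientations. Podgornik [1] proposed that this Casimir force alone drives a second order nematic transition of ideal semiflexible chains. His calculation keeps the interaction to second order in the slope correlations and replaces the collective fields by constants. He left open whether the transition keeps its character at higher orders, and how it is affected by steric repulsion.

In this contribution I answer both questions for wormlike chains with a soft repulsion. For ideal chains the prediction fails, because it is cheaper for them to gather than to align (Results 1 and 2). With repulsion there is a limit in which the free energy can be found exactly (Result 3). A second order transition then exists, but only above a definite coupling and in a bounded range of densities (Result 4).

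Much of the later work concerns forces between a few rods or directed polymers [2–4], or the many-body determinant for point inclusions [5]; see the review [6]. The closest treatments of ordering are Podgornik's sequel [7], which adds direct interactions, and the resummation of anisotropic van der Waals forces by Dean and Podgornik [8]. Both evaluate the determinant for uniform fields, and [8] observes that the resummed coupling saturates with density. Both assume the mean-field approximation, whose validity is the issue here. Polymer collapse on fluctuating random surfaces was studied in a different model by Dalley [9].

Several ingredients are borrowed. The orientational entropy is that of Khokhlov and Semenov [10], which in two dimensions involves Mathieu functions [11]. The stiff-chain limit is of the Lebowitz–Penrose type [12], and its proof adapts the Donsker–Varadhan bound [13] and the idea of velocity averaging [14]. The FKG inequality [15] was applied to determinant weights in lattice gradient models by Buchholz [16].

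I first integrate out the surface and treat ideal chains. I then show that the Casimir energy of stiff chains becomes a local functional, derive the free energy with repulsion, and analyze its minima.

## 2 Analysis

### 2.1 Wormlike chains and the effective Hamiltonian

Energies are in units of $k_BT$. The surface lies over a periodic square of side $L$, with height and bare energy

$$\zeta(\mathbf r)=\frac1L\sum_{0<|\mathbf Q|\le\Lambda}\zeta_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf r},\qquad \frac12\sum_{\mathbf Q}V(Q)|\zeta_{\mathbf Q}|^2 .$$

I assume that $v(Q)=Q^2/V(Q)$ is positive and continuous on $[0,\Lambda]$, as it is for $V=\gamma Q^2+K_cQ^4$ with $\gamma>0$. Write $\int_Q$ for $\int_{|\mathbf Q|\le\Lambda}d^2Q/(2\pi)^2$. The mean square slope of the bare surface is $F=\int_Q v$.

There are $M$ chains of persistence length $\ell$ and contour length $N\ell$. Each has tangent $\mathbf t(n)=(\cos\theta(n),\sin\theta(n))$, $0\le n\le N$, with $d\mathbf r/dn=\ell\,\mathbf t$. For free chains $\theta$ is a Brownian motion with generator $\partial_\theta^2$, and the initial points and angles are independent and uniform. Their average is denoted $\langle\cdot\rangle_0$. The density $\rho=MN/L^2$ is held fixed as $L\to\infty$. The orientational tensor is

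$$\sigma(\mathbf r)=\sum_{\rm chains}\int_0^N dn\;\mathbf t(n)\mathbf t(n)\,\delta(\mathbf r-\mathbf r(n)),$$

and I call $\int{\rm tr}\,\sigma$ its mass.

The chains couple to the surface through the energy $\frac\alpha2\int\nabla\zeta\cdot\sigma\nabla\zeta$, with $\alpha\ge0$. This is the term that generates the nematic interaction in [1], whose multiplier is $\lambda=\alpha/2\ell$. Unlike [1], I keep the projected tangent a unit vector and regard $\alpha$ as a free parameter. The other couplings are admitted in Section 2.3.

Put $\boldsymbol\beta(\mathbf Q)=\mathbf Q/\sqrt{V(Q)}$ for $0<Q\le\Lambda$, and zero otherwise. The Gaussian integral over $\zeta$ gives the Casimir energy

$$\mathcal C[\sigma]=\tfrac12\ln\det(1+A[\sigma]).$$

Here $A$ is linear in $\sigma$, and a unit mass at $\mathbf r$ with direction $\mathbf t$ contributes $\alpha\,ee^\dagger$, where $e(\mathbf Q)=L^{-1}\mathbf t\cdot\boldsymbol\beta(\mathbf Q)e^{-i\mathbf Q\cdot\mathbf r}$. Adding a repulsion $b\ge0$ and an aligning field $h\ge0$, I study

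$$\mathcal H=\mathcal C[\sigma]+\frac b2\int(w*{\rm tr}\,\sigma)^2-h\int(\sigma_{xx}-\sigma_{yy}),\qquad f_L=-\frac1{L^2}\ln\langle e^{-\mathcal H}\rangle_0 .\tag{1}$$

The kernel $w$ is a smooth radial probability density of range $a$.

The squared norm of $e$ tends to $F/2$, and a displacement $\delta$ changes $e$ by at most $\Lambda\delta\|e\|$. Also, $\ln\det(1+A)$ is concave on nonnegative matrices and 1-Lipschitz in the trace norm. There is therefore a constant $\kappa>0$, depending only on $\alpha$ and the bare surface, such that for nonnegative tensor fields:

- (i) $\mathcal C$ is nonnegative and concave.
- (ii) $|\mathcal C[\sigma]-\mathcal C[\sigma']|\le\kappa\int|\sigma-\sigma'|$, where $|\cdot|$ sums the absolute values of the entries.
- (iii) Moving mass through distances at most $\delta$ changes $\mathcal C$ by at most $\kappa\delta$ times the mass.

Let $E(k)$ be the largest eigenvalue of $\partial_\theta^2+k\cos2\theta$. It is even, analytic and strictly convex, and $E'(k)$ covers $[0,1)$ for $k\ge0$. The entropy cost of an order parameter $S$ is

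$$s(S)=\sup_k\,[kS-E(k)],\qquad s(1)=\infty .$$

Let $\psi$ be the positive eigenfunction, normalized so that $\psi^2$ has mean one. I denote by $\mathbb P_k$ the chain law with density

$$\psi(\theta(0))\,\psi(\theta(N))\exp\Big(k\int_0^N\cos2\theta\,dn-NE(k)\Big)\tag{2}$$

relative to the free one. Under $\mathbb P_k$ the angle is a stationary reversible diffusion, and $\cos2\theta$ has mean $S=E'(k)$. The relative entropy of $\mathbb P_k$ is $Ns(S)+O(1)$.

Finally, let $\mathcal K$ be the convex set of symmetric $2\times2$ matrices $K$ with $\partial_\theta^2+\mathbf t\cdot K\mathbf t\le0$. Writing $\mathbf t\cdot K\mathbf t=k\cos2(\theta-\theta_0)+{\rm const}$ shows that, for a matrix $\sigma$ with eigenvalues $\rho'(1\pm S)/2$,

$$\sup_{K\in\mathcal K}K:\sigma=\rho's(S).\tag{3}$$

Every smooth field $K(\mathbf r)$ with values in $\mathcal K$ satisfies

$$\Big\langle\exp\int K:\sigma\Big\rangle_0\le1 .\tag{4}$$

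Indeed, by the Feynman–Kac formula each chain contributes the mean over $(\mathbf r,\theta)$ of $e^{N\mathcal L}1$, where $\mathcal L=\partial_\theta^2+\ell\,\mathbf t\cdot\nabla+\mathbf t\cdot K(\mathbf r)\mathbf t$. The transport term is antisymmetric and the rest is nonpositive, so $e^{N\mathcal L}$ is a contraction in mean square.

### 2.2 Collapse of long ideal chains

Take $b=0$ and let $L$ and $N$ tend to infinity at fixed $\rho$ and $\ell$. This includes a single chain with $N=\rho L^2$, the setting of [1]. Property (i), and Eq. (4) with $K=h\,{\rm diag}(1,-1)-E(h)$, give $f_L\ge-\rho E(h)$. In the other direction, Eq. (2) gives

$$\langle e^{-\mathcal H}\rangle_0\ge(\max\psi)^{-2M}e^{MNE(h)}\,\mathbb E_h\,e^{-\mathcal C}.\tag{5}$$

Under $\mathbb P_h$ the tangent has mean zero, because $\psi$ has period $\pi$. The displacement over a stretch $n_0$ is an additive functional of a reversible diffusion on the circle, so it obeys a central limit theorem, uniformly in the initial angle. The limiting covariance is nondegenerate, since no nonzero component of $\mathbf t$ is constant. Hence, for all large $n_0$, the displacement falls in any prescribed quadrant with probability at least some $p_0>0$ independent of $n_0$.

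Consider the following event. Every chain starts in a fixed square of side $\varepsilon L$. In each successive stretch $n_0$, both of its coordinates move in the direction of their initial values. By the Markov property this event has probability at least $(\varepsilon^2p_0^{N/n_0})^M$. On it, neither coordinate ever departs by more than $2\ell n_0$ from its initial value. For large $L$ all the mass then lies in a square of side $2\varepsilon L$.

Move this mass to the nearest points of a grid of spacing $\delta$. The resulting matrix $A$ has rank at most $r=2(2\varepsilon L/\delta+2)^2$ and trace at most $\alpha F\rho L^2$. By (iii) and the concavity of the logarithm,

$$\mathcal C\le\kappa\delta\rho L^2+\frac r2\ln\Big(1+\frac{\alpha F\rho L^2}{r}\Big).$$

Since $M/L^2\to0$, Eq. (5) yields

$$\limsup f_L\le-\rho E(h)+\frac{\rho}{n_0}\ln\frac1{p_0}+\kappa\delta\rho+\frac{4\varepsilon^2}{\delta^2}\ln\Big(1+\frac{\alpha F\rho\,\delta^2}{8\varepsilon^2}\Big).$$

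Now let $n_0\to\infty$, then $\varepsilon\to0$, then $\delta\to0$.

**Result 1.** *For ideal chains with $L,N\to\infty$, at every density, persistence length, coupling and field,*

$$f_L\longrightarrow-\rho E(h).$$

*This is the free energy of chains that do not interact with the surface at all.*

Because $f_L$ is concave in $h$, the order parameter converges to $E'(h)$. It is independent of the density and vanishes with $h$. Long ideal chains thus have no ordering transition. They can avoid the Casimir cost by occupying a vanishing fraction of the surface, which a uniform ansatz forbids.

### 2.3 Ideal chains of finite length

Finite chains have translational entropy and need a different argument, which turns out to be more general. Let the conformations $\Gamma$ of one chain have any a priori measure $\nu$ of total weight $L^2$. Let the coupling of a chain be any nonnegative quadratic form in $\zeta$, represented in the normalized modes by a matrix $A_\Gamma\ge0$. This covers bending of the chain out of the plane. It also covers the discretized Hamiltonian of [1], with both of its couplings, for every $\lambda>0$.

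I assume symmetry under a quarter turn. Let $y(\Gamma)\in[-1,1]$ change sign under that turn, as $N^{-1}\int\cos2\theta\,dn$ does, and put $Y=\sum_iy(\Gamma_i)$. The grand partition function is

$$\Xi(\mu,h)=\sum_M\frac1{M!}\int\prod_{i=1}^M d\nu(\Gamma_i)\;e^{\mu M+hY}\det\Big(1+\sum_iA_{\Gamma_i}\Big)^{-1/2}.$$

Suppose first that $(A_\Gamma,y)$ takes finitely many values $(A_j,y_j)$, and let $M_j$ count the chains of type $j$. With $\mathcal G=(1+\sum_jM_jA_j)^{-1}$,

$$\frac{\partial^2}{\partial M_i\,\partial M_j}\ln\det\mathcal G={\rm Tr}\,(\mathcal GA_i\mathcal GA_j)\ge0 .$$

The remaining factors of the weight $W$ form a product over $j$. Thus $W$ obeys the lattice condition $W(x\vee x')W(x\wedge x')\ge W(x)W(x')$ on vectors of occupation numbers. The FKG theorem [15] states that, on a finite distributive lattice, this condition makes increasing functions nonnegatively correlated. I apply it with the $M_j$ truncated and then remove the truncation. Both $M+Y$ and $M-Y$ are increasing, so

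$${\rm Cov}(M+Y,M-Y)\ge0\quad\text{for all }\mu,h.\tag{6}$$

General $(A_\Gamma,y)$ follow by approximation with simple functions. Dominated convergence applies because the determinant factor is at most one.

At $h=0$, symmetry gives $\langle Y\rangle=0$, and Eq. (6) reads $\langle Y^2\rangle\le\partial_\mu\langle M\rangle$. Moreover, along the segment from $(\mu,h)$ to $(\mu+h,0)$ the derivative of $\langle M+Y\rangle$ is the covariance (6). Along the segment from $(\mu,h)$ to $(\mu-h,0)$ the derivative of $\langle M-Y\rangle$ is minus that covariance. Hence

$$\langle M+Y\rangle_{\mu,h}\le\langle M\rangle_{\mu+h,0},\qquad\langle M-Y\rangle_{\mu,h}\ge\langle M\rangle_{\mu-h,0}.$$

Put $\varrho_L(\mu)=\langle M\rangle_{\mu,0}/L^2$. Adding a chain can only reduce the determinant factor, so $\varrho_L\le e^\mu$.

**Result 2.** *For ideal chains of any finite length, at every $L$ and $h\ge0$,*

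$$0\le\frac{\langle Y\rangle_{\mu,h}}{L^2}\le\frac{\varrho_L(\mu+h)-\varrho_L(\mu-h)}2,\qquad\int_{-\infty}^{\mu}\frac{\langle Y^2\rangle_{\mu',0}}{L^2}\,d\mu'\le\varrho_L(\mu)\le e^\mu .$$

Take any sequence of sizes along which the monotone functions $\varrho_L$ converge. The spontaneous order at $\mu$ is then at most half the jump of the density at $\mu$, and there are at most countably many jumps. By Fatou's lemma, the nematic susceptibility $\langle Y^2\rangle/L^2$ cannot diverge throughout an interval of $\mu$. This excludes both a long-range ordered phase and an algebraically ordered phase with infinite susceptibility.

### 2.4 Coarse graining of the Casimir energy

I return to Eq. (1). Divide the surface into square cells $p$ of side $R$, adjusted by a vanishing amount so that they tile it. For a constant matrix $\sigma\ge0$ define

$$C(\sigma)=\frac12\int_Q\ln(1+\alpha\,\boldsymbol\beta\cdot\sigma\boldsymbol\beta).$$

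Two estimates reduce $\mathcal C$ to this function.

*Locality.* Let $P_p$ be multiplication by the indicator of cell $p$, and let $B$ be the Fourier multiplier $\mathbf t\cdot\boldsymbol\beta$. A tensor equal to $\mathbf{tt}$ on that cell contributes $\alpha BP_pB$ to $A$. With $X=P_pB$, the trace and Hilbert–Schmidt norms satisfy

$$\|BP_pB-P_pB^2P_p\|_1=\|X^\dagger X-XX^\dagger\|_1\le2\|X\|_2\|X-X^\dagger\|_2 .$$

As $L\to\infty$, $\|X\|_2^2\to R^2F/2$, and

$$\limsup\|X-X^\dagger\|_2^2\le R^2\int\frac{d^2q}{(2\pi)^2}|\hat1(\mathbf q)|^2\int\frac{d^2Q}{(2\pi)^2}|\boldsymbol\beta(\mathbf Q+\mathbf q/R)-\boldsymbol\beta(\mathbf Q)|^2 ,$$

where $\hat1$ is the Fourier transform of the unit square. The inner integral is bounded and tends to zero as $R\to\infty$. The trace norm above is therefore $o(R^2)$, uniformly in $\mathbf t$.

Now let $\bar\sigma$ equal a constant $\sigma_p\ge0$ on each cell. Diagonalize each $\sigma_p$ and replace every $BP_pB$ by $P_pB^2P_p$. The error in $\mathcal C$ is at most $o(1)$ times the mass. The new operator is block diagonal, so its contribution is $\sum_pD(\sigma_p)$, with the same function $D$ for all cells.

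For a uniform tensor, $A$ is diagonal in $\mathbf Q$ and $\mathcal C=L^2[C(\sigma)+o(1)\,{\rm tr}\,\sigma]$. Applying the replacement to this case gives $D(\sigma)=R^2[C(\sigma)+o(1)\,{\rm tr}\,\sigma]$. Thus, for all large $L$ and all $\bar\sigma$,

$$\Big|\mathcal C[\bar\sigma]-R^2\sum_pC(\sigma_p)\Big|\le\varepsilon_R\int{\rm tr}\,\bar\sigma,\qquad\varepsilon_R\to0\ \text{ as }R\to\infty .\tag{7}$$

*Self-averaging.* Let $\Pi_R$ average over cells, and associate with the chains the field $\bar\sigma=\Pi_R(w*\sigma)$. Fix $N$, $R$ and $\eta>0$. Subdivide the cells into squares of side $\delta$, so small that by (iii) $|\mathcal C[\sigma]-\mathcal C[\Pi_\delta\sigma]|\le\eta L^2/2$. By (ii) it remains to control

$$\int|\Pi_\delta\sigma-\bar\sigma|=\max_J\int\tilde J:\sigma,\qquad\tilde J=J-w*\Pi_RJ .\tag{8}$$

Here $J$ runs over the $16^{L^2/\delta^2}$ matrix fields whose entries are $\pm1$ and constant on the small squares.

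For each $J$, the integral $\int\tilde J:\sigma$ is a sum of $M$ independent copies of $U=\int_0^N\mathbf t\cdot\tilde J(\mathbf r(n))\mathbf t\,dn$. We have $|U|\le4N$, and $\langle U\rangle_0=0$ because $\int\tilde J=0$. Expand $\tilde J=L^{-1}\sum_{\mathbf q}\tilde J_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$. Averaging over the starting point and using rotational invariance gives

$$\langle U^2\rangle_0\le\frac{\rm const}{L^2}\sum_{\mathbf q}|\tilde J_{\mathbf q}|^2\,\omega(\ell q),\qquad\omega(z)=\max_{j=0,\pm2}\Big\langle\Big|\int_0^Ne^{ij\theta(n)+izx(n)}dn\Big|^2\Big\rangle_0 ,$$

with $x(n)=\int_0^n\cos\theta$.

Almost surely $x$ is continuously differentiable and its derivative vanishes only on a null set. It therefore maps Lebesgue measure to an absolutely continuous measure. The Riemann–Lebesgue lemma and the bound $\omega\le N^2$ then imply $\omega(z)\to0$ as $z\to\infty$.

Long wavelengths carry little weight. If a function $\chi$ contains only wave numbers $q\le q_0$, Poincaré's inequality gives $\|\chi-\Pi_R(w*\chi)\|_2\le(R+a)q_0\|\chi\|_2$. By duality, $\sum_{q\le q_0}|\tilde J_{\mathbf q}|^2\le{\rm const}\,(R+a)^2q_0^2L^2$. Hence

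$$\langle U^2\rangle_0\le{\rm const}\,\Big[N^2(R+a)^2q_0^2+\sup_{z\ge\ell q_0}\omega(z)\Big].$$

Letting $\ell\to\infty$ and then $q_0\to0$ shows that $\langle U^2\rangle_0\to0$, uniformly in $J$ and $L$.

For any $z>0$ we have $\langle e^{zU}\rangle_0\le1+\frac12z^2e^{4zN}\langle U^2\rangle_0$. By Chebyshev's inequality and a union bound, the probability that (8) exceeds $\eta L^2/2\kappa$ is at most

$$\exp L^2\Big[\frac{\ln16}{\delta^2}-\frac{z\eta}{2\kappa}+\frac{\rho z^2e^{4zN}}{2N}\max_J\langle U^2\rangle_0\Big].$$

Since $z$ is arbitrary,

$$\lim_{\ell\to\infty}\limsup_{L\to\infty}\frac1{L^2}\ln{\rm Prob}_0\big(|\mathcal C[\sigma]-\mathcal C[\bar\sigma]|>\eta L^2\big)=-\infty .\tag{9}$$

Stiff chains thus cannot lower their Casimir energy through short-scale structure at a finite entropy cost per unit area.

### 2.5 Free energy of repelling chains

Let $b>0$. Introduce

$$g(Q)=\tfrac12\alpha\rho\,v(Q),\qquad u=\frac g{1+g},\qquad c(x)=-\ln\frac{1+\sqrt{1-x^2}}2=\sum_{j\ge1}\binom{2j}j\frac{x^{2j}}{2j\,4^j}.$$

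The angular mean of $\ln(1+x\cos2\phi)$ is $-c(x)$. For a uniform tensor with eigenvalues $\rho(1\pm S)/2$, the entropy, Casimir and repulsive terms therefore add up to

$$\Phi(\rho,S)=\rho\,s(S)+\frac12\int_Q\big[\ln(1+g)-c(uS)\big]+\frac b2\rho^2 .\tag{10}$$

Let $f(\rho,h)$ be the lower convex envelope in $\rho$ of $\min_{0\le S<1}[\Phi(\rho,S)-h\rho S]$. I now bound $f_L$ from both sides by $f$.

*Lower bound.* Put $G(\sigma)=C(\sigma)+\frac b2({\rm tr}\,\sigma)^2-h(\sigma_{xx}-\sigma_{yy})$, and let $\mu$ be the slope of a supporting line of $f$ at $\rho$. By Eq. (3), for each matrix $\sigma\ge0$ there is a $K\in\mathcal K$ with

$$G(\sigma)+K:\sigma>f+\mu({\rm tr}\,\sigma-\rho)-\eta .\tag{11}$$

For large ${\rm tr}\,\sigma$ one may take $K=0$. The condition is open in $\sigma$, so by compactness a finite set $\mathcal K_0\subset\mathcal K$ suffices for all $\sigma$. This set does not depend on $R$, $N$ or $\ell$.

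Jensen's inequality bounds the repulsion below by $\frac b2R^2\sum_p({\rm tr}\,\sigma_p)^2$, where $\sigma_p$ are the values of $\bar\sigma$. The field term is unchanged when $\sigma$ is replaced by $\bar\sigma$. Outside the event in (9), Eqs. (7) and (11) thus give

$$e^{-\mathcal H}\le e^{-L^2(f-2\eta-\varepsilon_R\rho)}\sum_{K}\exp\int K:\bar\sigma .$$

The sum runs over all fields $K$ that are constant on cells and take values in $\mathcal K_0$. Now $\int K:\bar\sigma=\int(w*K):\sigma$, and $w*K$ takes values in $\mathcal K$ by convexity. By Eq. (4) each term has average at most one.

On the event in (9) we have $e^{-\mathcal H}\le e^{h\rho L^2}$, so that event contributes negligibly. Consequently

$$\liminf_{\ell\to\infty}\liminf_{L\to\infty}f_L\ge f-2\eta-\varepsilon_R\rho-R^{-2}\ln|\mathcal K_0| .$$

The error terms vanish as $R\to\infty$ and then $\eta\to0$.

*Upper bound.* The envelope is attained by a mixture of at most two states $(\rho_i,S_i)$ with area fractions $x_i$. Divide the surface into two strips with these fractions. In strip $i$ start $x_i\rho_iL^2/N$ independent chains at uniform positions, with angles following $\mathbb P_{k_i}$, where $E'(k_i)=S_i$. The Gibbs variational principle bounds $L^2f_L$ by the mean of $\mathcal H$ in this trial state plus its relative entropy. The latter is $L^2[\sum_ix_i\rho_is(S_i)+O(1/N)]$.

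The mean tensor $\mathbb E\sigma$ equals $\sigma_i=\frac{\rho_i}2{\rm diag}(1+S_i,1-S_i)$ in strip $i$, except in layers of area $O(L)$. By (i), (ii) and Eq. (7),

$$\mathbb E\,\mathcal C[\sigma]\le\mathcal C[\mathbb E\sigma]=L^2\Big[\sum_ix_iC(\sigma_i)+o(1)\Big].$$

The field term is linear in $\sigma$. The repulsion between distinct chains contributes at most $\frac b2L^2[\sum_ix_i\rho_i^2+o(1)]$.

The self-repulsion of one chain is $\frac b2\iint(w*w)(\mathbf r(n)-\mathbf r(n'))\,dn\,dn'$. Its mean tends to zero as $\ell\to\infty$ by dominated convergence, because $x(n)\ne x(n')$ for almost all pairs. The upper bound is therefore $f+O(1/N)$.

**Result 3.** *For all $\rho>0$, $b>0$ and $\alpha,h\ge0$,*

$$\lim_{N\to\infty}\limsup_{\ell\to\infty}\limsup_{L\to\infty}\big|f_L-f(\rho,h)\big|=0 .$$

*The convex envelope constructed from Eq. (10) is thus the exact free energy in this limit, to all orders in the surface fluctuations.*

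### 2.6 Orientational ordering

The order of the transition depends on a close competition between $s$ and $c$, so I need an accurate bound on $s$.

For $k>0$ the Fourier coefficients $a_j=a_{-j}$ of $\psi=\sum_ja_je^{2ij\theta}$ are positive, by the Perron–Frobenius theorem. They obey $(4j^2+E)a_j=\frac k2(a_{j-1}+a_{j+1})$. The ratios $\xi_j=ka_{j+1}/2a_j$ then satisfy

$$\xi_0=E/2,\qquad\xi_{j-1}(4j^2+E-\xi_j)=k^2/4\quad(j\ge1).\tag{12}$$

If $\xi_j>\xi_{j-1}$ for some $j\ge1$, this recursion gives $\xi_{j+1}>\xi_j+8j+4$. The ratios would then diverge, which contradicts $a_j\to0$. Hence $\xi_2\le\xi_0=E/2$, and the first two steps of (12) yield

$$k^2\ge P(E):=\frac{E(4+E)(32+E)}{16+E}=8E+\frac{28+E}{16+E}E^2 .$$

It follows that $s(S)\ge S\sqrt{P(E)}-E$ for every $E>0$. I use this in three ranges.

- **$S^2\le5/8$.** For $E\le8$ we have $P\ge8E+\frac32E^2$. The maximum of $S(8E+\frac32E^2)^{1/2}-E$ is attained at some $E\le8$ and equals $\frac83\big(1-\sqrt{1-3S^2/2}\big)$. The ratio of its $S^{2j}$ coefficient to that of $8c(S)$ is $(3/2)^j\,2j/[3(2j-1)]$. This ratio equals one for $j=1,2$ and exceeds one for $j\ge3$.
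- **$\sqrt{5/8}\le S\le0.96$.** The choice $E=8$ gives $s\ge\sqrt{160}\,S-8$. At the two endpoints this line has the values $2$ and $4.14\ldots$, whereas $8c$ is below $1.73$ and $3.58$. Since $c$ is convex, the line lies above $8c$ throughout.
- **$S\ge0.96$.** The choice $E=32$ gives $s\ge0.96\sqrt{1536}-32>5.6>8\ln2=8c(1)$.

Altogether,

$$s(S)>8c(S)\qquad(0<S\le1).\tag{13}$$

Equation (12) also gives $E=k^2/8-7k^4/2048+O(k^6)$, whence $s=2S^2+\frac78S^4+O(S^6)$. Define

$$\Delta(\rho)=\frac1{16\rho}\int_Qu^2,\qquad d(\rho)=\frac{7\rho}8-\frac3{64}\int_Qu^4 .$$

The series for $c$ shows that $c(uS)\le u^2c(S)$. We therefore have both a global bound and a Landau expansion:

$$\Phi(\rho,S)-\Phi(\rho,0)\ge\rho\,[s(S)-8\Delta c(S)],\tag{14}$$

$$\Phi(\rho,S)-\Phi(\rho,0)=2\rho(1-\Delta)S^2+d\,S^4+O(S^6).\tag{15}$$

For $\Delta\le1$, Eqs. (13) and (14) make $S=0$ the unique minimizer. For $\Delta>1$, Eq. (15) shows that every minimizer is positive. Each minimizer satisfies $s(S)\le8\Delta c(S)$, so by (13) all of them tend to zero as $\Delta\downarrow1$.

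Let $\rho_c$ be a simple root of $\Delta=1$. There $\int_Qu^4\le\int_Qu^2=16\rho_c$, so that

$$d(\rho_c)\ge\rho_c/8>0\tag{16}$$

whatever the coupling. Near $(\rho_c,0)$ the function $\Phi$ is analytic in $(\rho,S^2)$ and strictly convex in $S^2$. For $\rho$ near $\rho_c$ the minimizer is thus unique, and $\varphi(\rho)=\min_S\Phi(\rho,S)$ has a Lipschitz derivative.

It remains to account for phase separation. The spontaneous order is $m(\rho)=-\rho^{-1}\partial_hf(\rho,0^+)$. Since $f$ is a minimum over a compact set of mixtures, each affine in $h$, $\rho m$ is the largest value of $\sum_ix_i\rho_iS_i$ among the optimal mixtures at $h=0$.

The Casimir term in (10) vanishes at $\rho=0$, and its $\rho$-derivative lies in $[0,\alpha F/4]$. Comparison with $S=0$ then shows that every minimizer has $s(S)\le\alpha F/4$. Hence $\varphi-b\rho^2/2$ is Lipschitz with constant $\alpha F/2$.

If two densities $\rho_1<\rho_2$ coexist, the value of $\varphi$ at their midpoint is at least the mean of its values at the ends. This gives

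$$\rho_2-\rho_1\le2\alpha F/b .$$

For large $b$, both densities in an optimal mixture are therefore close to $\rho$. In addition, $\varphi$ is then strictly convex on a fixed neighbourhood of $\rho_c$, so no coexistence occurs near $\rho_c$.

On the other hand, Eq. (15) shows that on the ordered side of $\rho_c$ the derivative $\varphi''$ tends to $b-b_*$, where

$$b_*=\frac8{\rho_c}+\frac{2\rho_c^2\,\Delta'(\rho_c)^2}{d(\rho_c)} .$$

If $b<b_*$, then $\varphi$ falls below its tangent at $\rho_c$, and so lies strictly above its convex envelope at $\rho_c$.

Finally, the inequalities $u^2\le g/4$ and $u<1$ give $\Delta\le\alpha F/128$ and $\Delta<\Lambda^2/64\pi\rho$. Also $\Delta\to0$ as $\rho\to0$.

**Result 4.** *In the limit of Result 3 the following statements hold.*

1. *If $\alpha F\le128$, then $m=0$ at every density and for every $b$.*
2. *At a given density and for all sufficiently large $b$, $m>0$ if $\Delta(\rho)>1$ and $m=0$ if $\Delta(\rho)<1$. The set where $\Delta>1$ is bounded away from zero and lies below $\rho=\Lambda^2/64\pi$.*
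3. *At a simple root $\rho_c$ of $\Delta=1$, the transition is of second order for all sufficiently large $b$. On the ordered side,*
$$m^2=\frac{\rho_c}{d(\rho_c)}(\Delta-1)+O\big((\Delta-1)^2\big).$$
4. *If $b<b_*$, this transition is preempted, and $\rho_c$ lies inside a two-phase region.*

For a surface governed by tension alone, $V=\gamma Q^2$, everything is explicit:

$$g=\frac{\alpha\rho}{2\gamma},\qquad\Delta=\frac{\alpha F}{32}\,\frac g{(1+g)^2}.$$

When $\alpha F>128$ there are two simple critical points, the roots of $g+g^{-1}+2=\alpha F/32$, and $\Delta>1$ between them. The threshold 128 is therefore sharp. With increasing density, strongly repelling chains become nematic and then isotropic again, both times continuously.

## 3 Discussion

The Casimir force between embedded chains attracts them regardless of their orientation, and Results 1 and 2 show that for ideal chains this attraction prevails. The nematic phase of [1] arises from holding the density uniform. Repulsion can supply that constraint, and Result 4 measures how much is needed. In particular, a continuous transition requires $b\rho_c\ge8$. The repulsion does not align the chains by itself in this limit, since $\Delta=0$ when $\alpha=0$.

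Once the density is stabilized, the second order character found in [1] survives to all orders. This was not guaranteed, because the many-body terms can cancel up to six sevenths of the quartic entropy coefficient, as Eq. (16) shows.

The phase boundary does change. Truncating the determinant at second order amounts to replacing $u$ by $g$. That gives $\Delta=\alpha^2\rho\int_Qv^2/64$, and hence order above a single threshold density for any nonzero coupling, as in [1]. In the full theory $u$ saturates, which produces both the minimum coupling and the re-entrance.

The minimum coupling is large. On a flat surface the Gaussian chain of [1], with bending constant $\beta\epsilon$, has tangent decay length $\beta\epsilon$ and multiplier $\lambda=1/2\beta\epsilon$. This corresponds to $\alpha=1$. Ordering would then need a mean square slope above 128, far outside the range of the Monge expansion. In the limit studied here, a gently undulating surface can align chains only if their coupling to its slope is much stronger.

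The results have definite limits. Result 2 does not exclude order exactly at a density jump. Results 3 and 4 concern the slope coupling, a surface under tension, and chains that may cross at a soft energy cost. The sharp transition is established only as $\ell,N\to\infty$. At finite $\ell$ one expects algebraic order in two dimensions, which I have not proved. I have also not determined whether $b>b_*$ is already enough to prevent phase separation at $\rho_c$.
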